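\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\der}{\operatorname{Der}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\K}{{\Bbbk}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\pol}{{\Bbbk[x_1,\dots,x_n]}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
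\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Endomorphisms commuting with simple derivations]{On polynomial endomorphisms and group actions commuting with simple derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which subgroups of $\aut(\A^n)$, $n\geq2$, are the isotropy group of a simple derivation, over an uncountable algebraically closed field of characteristic zero. They are exactly the unipotent algebraic subgroups of dimension at most $n-2$ whose action is locally trivial. We also prove that the polynomial endomorphisms commuting with a set of derivations without a common non trivial stable ideal are all invertible, and form a unipotent algebraic group. Invertibility and algebraicity hold on every smooth complex affine variety with torsion Picard group and non zero Euler characteristic. Both can fail when the Euler characteristic vanishes.
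\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic $0$ and $A$ is the coordinate ring of a smooth irreducible affine variety $X$; the main case is $A=\pol$. We identify derivations of $A$ with vector fields on $X$, and a morphism $\varphi:X\to X$ with the algebra endomorphism $\varphi^*$.

\begin{defi}
A subset $\cS\subset\der(A)$ is \emph{simple} if $0$ and $A$ are the only ideals stable under all its elements. We write $\End(\cS)$ for the monoid of algebra endomorphisms of $A$ commuting with every element of $\cS$, and $\aut(\cS)$ for its group of units. When $\cS=\{D\}$ we speak of a \emph{simple derivation} $D$ and of its \emph{isotropy group} $\aut(D)$.
\end{defi}

Let $D$ be a simple derivation of $\pol$, $n\geq2$. Its isotropy group is trivial if $n=2$ \cite{MePa} or if $D$ is a Shamsuddin derivation \cite{BL}. Yan \cite{Ya} conjectured that it is always conjugate to a group of translations, and this has been checked for several families (see \cite{MMSS} and its references). The closest work to ours is that of Montagard, Pan and Rittatore, who describe the identity component of the ind-group $\aut(D)$.

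\begin{thm}[{\cite[3.2, 3.4, 4.7, 4.13]{MPR}}]\label{thm:MPR}
If $D$ is a simple derivation of $\pol$, $n\geq2$, then $\aut(D)^0$ is a unipotent algebraic group and $\dim\aut(D)^0\leq n-2$. Equality occurs for a group of translations.\qed
\end{thm}

They also show that every subgroup $\G_a\subset\aut(D)$ acts in a locally trivial way, and ask whether $\aut(D)$ is connected \cite[3.11, 3.3]{MPR}. Recall that an action of an algebraic group $U$ is \emph{locally trivial} if the variety is covered by stable affine open sets equivariantly isomorphic to products $U\times Y_i$.

We replace Theorem \ref{thm:MPR} by a necessary and sufficient condition on the subgroup $\aut(D)\subset\aut(\A^n)$, that is, on the group together with its action.

\begin{thm}\label{thm:class}
Let $\K$ be uncountable and $n\geq2$. For a subset $U\subset\End(\A^n)$ the following are equivalent:
\begin{enumerate}
\item $U=\aut(D)$ for some simple derivation $D$ of $\pol$;
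\item $U=\End(D)$ for some simple derivation $D$ of $\pol$;
\item $U$ is a unipotent algebraic subgroup of $\aut(\A^n)$ of dimension at most $n-2$, and its action is locally trivial.
\end{enumerate}
\end{thm}

Apart from the bound on the dimension, the necessity of (3) holds for any simple set and any $\K$.

\begin{thm}\label{thm:pol}
If $\cS\subset\der\bigl(\pol\bigr)$ is simple, then $\End(\cS)=\aut(\cS)$. This is a unipotent algebraic group, and its action on $\A^n$ is locally trivial.
\end{thm}

An endomorphism commuting with a simple set is \'etale, because its critical locus is invariant. This alone does not make it invertible, since the Jacobian conjecture fails for $n\geq3$ by Alp\"oge's example (see \cite{Ga}). Our proof uses only two invariants of affine space.

\begin{thm}\label{thm:gen}
Let $X$ be a smooth irreducible complex affine variety with torsion Picard group and Euler characteristic $\chi(X)\neq0$. If $\cS\subset\der(A)$ is simple, then $\End(\cS)=\aut(\cS)$ is an algebraic group. Its identity component is unipotent, and its number of components divides $\chi(X)$.
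\end{thm}

The paper is organized as follows.

Section \ref{sec:prelim} gathers standard facts on simple derivations.

In Section \ref{sec:first} we prove a finiteness lemma for valued differential fields, and attach to a simple derivation a canonical fibration $X\to Z$ along which it is linear.

In Section \ref{sec:alg} we show that a commuting endomorphism has iterates of bounded degree, first on $Z$ and then on $X$ (Theorem \ref{thm:unip}).

In Section \ref{sec:inv} we construct simple derivations inside a given module of vector fields (Proposition \ref{pro:generic}). This reduces simple sets to single derivations, and it realizes every action allowed by Theorem \ref{thm:class}. We close with consequences for Yan's conjecture and with examples.

\section{Preliminaries}\label{sec:prelim}

\begin{rem}\label{rem:basic}
We use the following standard facts.

(1) The radical of a $D$-stable ideal is $D$-stable, and the singular locus of a variety is invariant under every vector field \cite{Se}. A derivation $D$ is simple if and only if the formal trajectory through each point $y$ is Zariski dense, that is, no $f\neq0$ satisfies $(D^jf)(y)=0$ for all $j\geq0$.

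(2) If $\cS$ is simple, the rational functions killed by $\cS$ are constant. Simplicity is unaffected by an extension of algebraically closed base fields. A finitely generated $A$-module on which the elements of a simple set act according to the Leibniz rule is projective, since its Fitting ideals are stable.

(3) If $\cS$ is simple and $\varphi\in\End(\cS)$, then $\ker\varphi^*$ and the ideal generated by the $\varphi^*f-f$ are stable. So $\varphi$ is dominant, and it has no fixed point unless it is the identity. The last observation is due to Baltazar (see \cite[3.1]{MPR}).

(4) If a torus $T$ acts on a variety $Y$, then $\chi(Y^T)=\chi(Y)$. The Lefschetz number of an automorphism $g$ of finite order of a complex variety $Y$ is $\chi(Y^g)$.
\end{rem}

\begin{lem}\label{lem:sham}
Let $e\geq r\geq1$, and let $\Lambda$ be the space of tuples $(a_i,b_i)_{1\leq i\leq r}$ of polynomials in $t$ of degree at most $e$. The tuples for which
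\[
\delta_{a,b}=\frac{\partial}{\partial t}+\sum_{i=1}^r\bigl(a_i(t)\xi_1+b_i(t)\bigr)\frac{\partial}{\partial\xi_i}
\]
is not simple lie in a closed subset of $\Lambda$ of codimension at least $e-r+1$.
\end{lem}

\begin{proof}
The condition $a_1=0$ has codimension $e+1$. Consider the stratum $\deg a_1=l\geq0$, of codimension $e-l$. The operators $\partial_t\pm a_1$ raise degrees by exactly $l$, so their cokernels $C_\pm$ on $\K[t]$ have basis $1,\dots,t^{l-1}$.

By Shamsuddin's criterion \cite[4.8]{MPR}, the restriction $\delta$ of $\delta_{a,b}$ to $\K[t,\xi_1]$ is simple if $b_1\neq0$ in $C_-$. In that case, by \cite[4.11]{MPR}, $\delta_{a,b}$ is simple unless $\delta(g)=\sum_{i\geq2}c_i(a_i\xi_1+b_i)$ for some $g\in\K[t,\xi_1]$ and some constants $c_i$, not all zero. Comparing leading coefficients in $\xi_1$ gives $g=g_1(t)\xi_1+g_0(t)$ and $g_1'+a_1g_1=\sum c_ia_i$. Thus $a_2,\dots,a_r$ are linearly dependent in $C_+$. Within the stratum, the two exceptional conditions have codimension $l$ and at least $l-r+2$, respectively.
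\end{proof}

A \emph{differential module} over a differential field $(F,D)$ is a finite dimensional $F$-vector space $W$ with an additive operator $D$ satisfying the Leibniz rule. The \emph{minimal equation} of $w\in W$ is the relation $D^rw=\sum_{l<r}c_lD^lw$, $c_l\in F$, with $r$ minimal. If $F/\C$ is finitely generated, $\Omega_{F/\C}$ is a differential module with $D(df)=d(Df)$.

\section{Endomorphisms of simple derivations: first results}\label{sec:first}

In this section and the next one, $\K=\C$.

\subsection{Two lemmas on valued differential fields}

Let $F/\C$ be finitely generated, with a derivation $D$ and a non trivial non archimedean absolute value that is trivial on $\C$. Let $\mathfrak O$ be the valuation ring. The first lemma is a form of the Christol--Dwork estimate \cite[Chapter 6]{Ke}.

\begin{lem}\label{lem:CD}
Assume that $D$ is a bounded operator on $F$, and let $W$ be a differential module. Then the coefficients of the minimal equations of all $w\in W$ form a bounded subset of $F$.
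\end{lem}

\begin{proof}
Give $W$ the sup norm in some basis, and let $\rho$ bound the norm of $D$ on $F$ and on $W$. Let $\lambda=\max|c_l|^{1/(r-l)}$ for the minimal equation of $w$, and suppose $\lambda>\rho$. On $W'=\bigoplus_{l<r}FD^lw$ use the norm $\|\sum a_lD^lw\|=\max|a_l|\lambda^l$. There $D$ is the sum of the coordinatewise derivation, of norm at most $\rho$, and a companion matrix, whose norm and spectral radius both equal $\lambda$. Hence $\|D^j\|=\lambda^j$ for all $j$. This is impossible, because the two norms on $W'$ are equivalent. So $\lambda\leq\rho$.
\end{proof}

The second step of the next proof adapts the method by which Grigoriev and Singer \cite{GS} exclude finite accumulation of exponents in series solutions of differential equations.

\begin{lem}\label{lem:key}
Assume that for every $g\in F$ one has $|Dg|\leq|g|$, and that the minimal equation of $dg\in\Omega_{F/\C}$ has its coefficients in $\mathfrak O$. Then for each $f\in\mathfrak O$ there is a finitely generated $\C$-subalgebra of $\mathfrak O$ containing all the $D^jf$, $j\geq0$.
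\end{lem}

\begin{proof}
Give the ring of series in $F[[\tau]]$ with bounded coefficients the sup norm. This norm is submultiplicative, and $d/d\tau$ does not increase it. The map $T(g)=\sum_jD^jg\,\tau^j/j!$ is an isometric differential homomorphism from $F$ to this ring.

The letter $S$ will denote finitely generated $\C$-subalgebras of $\mathfrak O$, which we enlarge when needed. Let $\cA$ be the union of the sets $gS[[\tau]]$, over all $S$ and all $g\in F$. It is a differential $F$-algebra. An element of $\cA$ of norm at most $1$ lies in some $S[[\tau]]$, because $gS\cap\mathfrak O$ is a finitely generated $S$-module. So it suffices to prove that $y=T(f)$ lies in $\cA$.

\emph{Step 1: $\dist(T(g),\cA)<|g|$ for all $g\in F^*$.} The derivation $D$ passes to the residue field, which has finite transcendence degree. The residue of $w=Dg/g$ therefore lies in a finitely generated $D$-stable subalgebra: adjoin finitely many of its derivatives and the inverse of the separant of its minimal differential polynomial. Lift the generators to obtain an algebra $S\ni w$. For some $\epsilon<1$ we have $D(S)\subset S+\mathfrak a$, where $\mathfrak a=\{c:|c|\leq\epsilon\}$. The ring $S+\mathfrak a$ is then $D$-stable, so it contains every $D^jg/g$. This proves the claim.

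Let $r$ be minimal such that $f,\dots,D^rf$ are algebraically dependent, and let $P\in\C[Y_0,\dots,Y_r]$ be their irreducible relation. For a polynomial $Q$ we write $Q(f)=Q(f,\dots,D^rf)$, similarly for series, and $Q_i=\partial Q/\partial Y_i$.

\emph{Step 2: $\rho:=\dist(y,\cA)=0$.} Suppose $\rho>0$. Among the multi-indices $\gamma$ maximizing $|\partial^\gamma P(f)|\rho^{|\gamma|}$, choose one of maximal length. It is not zero, since $P(f)=0$. Let $Q$ be obtained from $P$ by performing all but one of the differentiations in $\partial^\gamma$. With $\mu=\max_i|Q_i(f)|>0$ we have
\[
|Q(f)|\leq\mu\rho,\qquad|\partial^\beta Q(f)|\rho^{|\beta|}<\mu\rho\quad\text{for }|\beta|\geq2.
\]
Let $l$ be the largest index with $|Q_l(f)|=\mu$.

Take $a\in\cA$ such that $z=y-a$ has norm close enough to $\rho$. Below, $\epsilon<1$ is a constant independent of $a$. Taylor's formula at $y$ gives $\|Q(a)\|\leq\mu\|z\|$ and
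\[
\sum_iT\Bigl(\frac{Q_i(f)}{Q_l(f)}\Bigr)z^{(i)}=T\Bigl(\frac{Q(f)}{Q_l(f)}\Bigr)-T\Bigl(\frac1{Q_l(f)}\Bigr)Q(a)+e_0,\qquad\|e_0\|\leq\epsilon\|z\|.
\]
Move the terms with $i>l$ into the error. By Step 1, replace each remaining series $T(\cdot)$ by an element of $\cA$, with relative error at most $\epsilon$. We obtain
\[
Lz=b+e,\qquad L=\frac{d^l}{d\tau^l}+\sum_{i<l}c_i\frac{d^i}{d\tau^i},
\]
with $c_i\in S[[\tau]]$, $b\in\cA$ and $\|e\|\leq\epsilon\|z\|$.

Let $z_1$ be the solution of $Lz_1=b$ with $z_1\equiv z\bmod\tau^l$. Since $L$ is monic, the recursion on coefficients gives $z_1\in\cA$ and $\|z-z_1\|\leq\|e\|$. Choosing $\|z\|<\rho/\epsilon$, we get $\|y-a-z_1\|<\rho$, a contradiction.

\emph{Step 3: $y\in\cA$.} Put $\nu=P_r(f)\in\mathfrak O\setminus\{0\}$. The minimal equation of $df$ is $\sum P_i(f)\,dD^if=0$ divided by $\nu$, so $|P_i(f)|\leq|\nu|$ for all $i$. Choose $c\in F^*$ with $|c|<|\nu|$. By Step 2 we can write $y=a+cw$ with $a\in\cA$ and $\|w\|\leq1$.

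Then $w$ is a zero of the differential polynomial $G(Y)=P(a+cY)/(c\nu)$, whose coefficients lie in $\cA$. Its coefficients of positive degree have norm at most $1$, by the choice of $c$. The same holds for its constant term, since $G(w)=0$. So they all lie in some $S[[\tau]]$, and we may assume that $w(0),\dots,w^{(r)}(0)\in S$. At $\tau=0$ we have $G_r(w)=P_r(f)/\nu=1$. Differentiating $G(w)=0$ repeatedly now shows that $w^{(j)}(0)\in S$ for all $j$.
\end{proof}

\subsection{The linear fibration of a simple derivation}

Fix a simple derivation $D$ of $A=\cO(X)$ and $\varphi\in\End(D)$. Let $K=\C(X)$. Choose a finite dimensional subspace $V\ni1$ generating the algebra $A$, and put $M=\sum_{j\geq0}D^j(V)$.

\begin{pro}\label{pro:field}
There is a subfield $F\supset\C$, algebraically closed in $K$, such that $\dim_FFM<\infty$, $D(F)\subset F$ and $\varphi^*(F)\subset F$. Moreover, $\dim_{F'}F'M=\infty$ for every subfield $F'\supset\C$ of $K$ of smaller transcendence degree.
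\end{pro}

\begin{proof}
All the data are defined over a countable algebraically closed field $k_0\subset\C$; let $M_0$ and $K_0$ be the corresponding forms. Call a point of $X$ \emph{generic} if it is generic over $k_0$. Call an irreducible closed subset $Y\subset X$ \emph{small} if $\dim M|_Y<\infty$.

For $x\in X$, let $\cN_x$ be the space of linear forms on $M$ that depend only on a finite jet at $x$. If $x$ and $y$ lie on a small subvariety, then $\mathrm{ev}_y\in\cN_x$ by Krull's intersection theorem. If $x$ is generic, $\cN_x$ is spanned by the forms $f\mapsto(\partial_1\cdots\partial_jf)(x)$ with $\partial_i\in\der_{k_0}(K_0)$. Since $\mathrm{ev}_x$ embeds $K_0$ in $\C$, this is the smallest $\C$-subspace of $\operatorname{Hom}_{k_0}(M_0,\C)$ that contains $\mathrm{ev}_x$ and is stable under composition with the $k_0$-derivations of $\C$. Therefore $\cN_y\subset\cN_x$ whenever $x,y$ are generic points of $X$ lying on a small subvariety.

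Let $Y$ have maximal dimension among the small subvarieties containing some generic point $x$. Let $k_1\supset k_0$ be a countable algebraically closed field of definition of $Y$ and $x$, and let $y$ be a $k_1$-generic point of $Y$. Then $y$ is generic in $X$.

We claim that $Y$ contains every small $Y'\ni y$. Take $y'$ very general in $Y'$ and let $Y''$ be its locus over $k_1$. It contains $Y'$, hence $y$, hence $Y$. We have $\mathrm{ev}_{y'}\in\cN_y\subset\cN_x$. So the elements of $k_1\otimes M_0$ vanishing to a fixed high order at $x$ vanish at $y'$, and thus on $Y''$. They form a subspace of finite codimension, so $Y''$ is small and equals $Y$.

The group $\aut(\C/k_0)$ preserves smallness and is transitive on generic points. Hence each generic point $p$ lies on a largest small subvariety $Y(p)$, and $Y(p')=Y(p)$ for generic $p'\in Y(p)$. The field of definition $F_0\supset k_0$ of $Y(p)$ is contained in $k_0(p)=K_0$. The generic points of $X$ lying on $Y(p)$ are exactly the conjugates of $p$ over $F_0$. So $Y(p)$ is the locus of $p$ over $F_0$, and $F_0$ is algebraically closed in $K_0$.

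Put $F=\C F_0$. The $Y(p)$ are the closures of the very general fibres of the rational fibration defined by $F$, and $\dim_FFM=\dim M|_{Y(p)}$. Conversely, if $\dim_{F'}F'M<\infty$, the components of the very general fibres defined by $F'$ are small. This gives the last assertion.

For some $j$ we have $\varphi^*V\subset V^j$, hence $\varphi^*M\subset M^j$. So $\overline{\varphi(Y(p))}$ is small and lies in $Y(\varphi(p))$. Thus $\varphi^*F\subset F$.

Finally, let $\Phi_\tau$ be the local flow of $D$ near $p$. For $f\in M$, the restriction of $f\circ\Phi_\tau=\sum\tau^jD^jf/j!$ to the germ of $Y(p)$ at $p$ lies in the finite dimensional space $M|_{Y(p)}$. Hence the image of this germ under $\Phi_\tau$ has small Zariski closure. The point $\Phi_\tau(p)$ is generic for all but countably many $\tau$. For these $\tau$ and $g\in F_0$, the function $g\circ\Phi_\tau$ is constant on the germ. So is $Dg$, and therefore $Dg\in F$.
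\end{proof}

The algebra $AF\subset K$ is generated over $F$ by $FM$, so it is a union of differential modules over $F$. Each of its non zero ideals meets $A$, so $D$ is simple on $AF$.

\begin{pro}\label{pro:fib}
Assume that $\operatorname{Pic}(X)$ is torsion and $\chi(X)\neq0$.
\begin{enumerate}
\item There is a surjective morphism $\pi:X\to Z$ onto a smooth quasi-affine variety with $\C(Z)=F$, $\cO(Z)=A\cap F$ and $\chi(Z)\neq0$. The derivation $D$ descends to a vector field on $Z$ without proper invariant subvarieties, and $\varphi$ descends to a dominant morphism $\psi:Z\to Z$.
\item The variety $\spec(\overline F\otimes_FAF)$ has non zero Euler characteristic.
\item If $W\subset AF$ is a differential module with a chosen basis, the coordinates of all elements of $W\cap A$ have a common denominator in $\cO(Z)$.
\item Some differential module $W\subset AF$ contains $M$ and is stable under $\varphi^*$.
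\end{enumerate}
\end{pro}

\begin{proof}
\emph{The generic fibre.} Let $L/F$ be the Picard--Vessiot extension of $FM$ and $G$ its Galois group. By Picard--Vessiot theory \cite[Chapters 1--2]{vdPS}, $L\otimes_FAF=L\otimes_\C C$, where $C$ is the algebra of constants. The $D$-stable $F$-subspaces of $AF$ correspond to the $G$-submodules of $C$, compatibly with dimensions and products. So $C$ is a finitely generated domain without non trivial $G$-stable ideals, and $Y=\spec C$ is homogeneous under $G^0$.

\emph{All the fibres.} Let $R=(A\otimes_\C A)/I$ be the image of $A\otimes_\C A$ in the domain $K\otimes_FK$. We view it as an $A$-module through the first factor, with the derivation $D\otimes1+1\otimes D$. Let $J$ be the kernel of the multiplication $R\to A$. The modules $R/J^j$ are projective by Remark \ref{rem:basic}(2).

For a differential module $W\subset AF$, let $R_W\subset R$ be the image of $A\otimes(W\cap A)$. It is $D$-stable and of finite rank. The $R_W\cap J^j$ form a decreasing chain of saturated submodules with zero intersection, so they vanish for large $j$. Hence $R_W$ embeds in some $R/J^j$. It is therefore finitely generated, and thus projective.

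Let $Y_x\subset X$ be the fibre of $\spec R\to X$ over $x$; it contains $x$. For general $x$ it is isomorphic to $Y$, because the generic fibre is $\spec(K\otimes_FAF)$. Parallel transport in the bundles $R_W$ along a trajectory of $D$ respects inclusions and products. As $R=\bigcup R_W$, the schemes $Y_x$ are isomorphic along a trajectory. Trajectories are Zariski dense, so $Y_x\cong Y$ for all $x$.

\emph{The base.} Choose $W$ and a finite dimensional $V'\subset W\cap A$ such that $V'$ generates $R_W$ and $I\cap(A\otimes V')$ generates the ideal $I$. The surjection $A\otimes V'\to R_W$ defines a morphism $\pi$ from $X$ to a Grassmannian of subspaces of $V'$, and $\pi(x)$ generates the ideal of $Y_x$. So $\pi(x')=\pi(x)$ implies $x'\in Y_x$. Conversely, $\pi$ is given generically by the kernel of $F\otimes V'\to K$, hence by functions in $F$. Its compositions with the two projections of $\spec R$ therefore agree. So the fibres of $\pi$ are exactly the $Y_x$.

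Lift $\pi$ to the normalization of $\overline{\pi(X)}$ in $F$. The fibres are connected, so they do not change. An equidimensional dominant morphism to a normal variety is open; let $Z$ be its image. Since $\pi$ is open and $Z$ is normal, $\cO_{Z,\pi(x)}=F\cap\cO_{X,x}$ for all $x$. Hence $\cO(Z)=A\cap F$, and both $D$ and $\varphi$ descend. Invariant subvarieties of $Z$ pull back to $X$, so there are no proper ones; in particular $Z$ is smooth. The equality $\chi(X)=\chi(Y)\chi(Z)$ gives $\chi(Z)\neq0$ and (2).

A non constant unit on $Y$ would be an eigenfunction of $G^0$ by Rosenlicht's theorem. It would make $Y$ a fibre bundle over $\C^*$ and force $\chi(Y)=0$. So all units on $Y$ are constant. If $\Gamma$ is an effective divisor on $Z$, a multiple of $\pi^*\Gamma$ is the divisor of some $h\in A$. This $h$ is constant on the general fibre, so $h\in\cO(Z)$. Thus the sets $Z_h$ form a basis of the topology of the quasi-projective variety $Z$, which is therefore quasi-affine. This proves (1).

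For (3), take finitely many elements of $W\cap A$ generating $R_W\subset K\otimes_FW$, and a common denominator $h\in\cO(Z)$ of their coordinates. Multiplied by $h$, the coordinates of any element of $W\cap A$ lie in $A\cap F$.

For (4), note that the quotient of $Y$ by the subgroup of $G^0$ generated by its unipotent elements is a torus. It is a point, since $Y$ has only constant units. So there is a dominant map $\A^m\to Y$ of the form $(t_i)\mapsto u_1(t_1)\cdots u_m(t_m)y$, where the $u_i$ are additive one-parameter subgroups. Put $r=\dim_FFM$. A function lying in a $G$-submodule of $C$ of dimension at most $r$ pulls back to a polynomial of degree less than $r$ in each $t_i$. Hence the sum $W$ of all differential submodules of $AF$ of dimension at most $r$ is finite dimensional. It contains $M$ and is stable under $\varphi^*$.
\end{proof}

\section{Endomorphisms of simple derivations: algebraicity}\label{sec:alg}

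We keep the notation and hypotheses of Proposition \ref{pro:fib}, and fix $W$ as in its part (4).

\subsection{The action on the base}

We need slopes with respect to a \emph{movable class} $\alpha$ on a projective manifold, that is, a real curve class that is non negative on effective divisors. By \cite{GKP}, maximal destabilizing subsheaves exist for such a class, and reflexive tensor products of semistable sheaves are semistable. Obtaining a foliation from the destabilizing subsheaf of the tangent bundle is an idea of Miyaoka, developed for movable classes by Campana and P\u aun \cite{CP}.

\begin{pro}\label{pro:base}
The endomorphism $\psi^*$ of $\cO(Z)$ is locally finite.
\end{pro}

\begin{proof}
We may assume $q=\dim Z>0$. Let $\overline Z$ be a smooth projective compactification whose boundary $B=\sum B_i$ is a simple normal crossing divisor. Let $H$ be very ample, and put $b_i=B_i\cdot H^{q-1}>0$. Take any finite family $f_1,\dots,f_k\in\cO(Z)$ generating the field $F$, and set
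\[
d_m=\max_{i,j}\bigl(-\ord_{B_i}(\psi^{m*}f_j)\bigr).
\]
It suffices to show that $(d_m)$ is bounded. Suppose it is not, and take all limits along an ultrafilter on which $d_m\to\infty$.

\emph{Step 1: limit valuations.} If $g\neq0$ is a polynomial of degree $e$ in the $f_j$, then $\ord_{B_i}(\psi^{m*}g)\geq-ed_m$ for all $i$. Also $\sum b_i\ord_{B_i}(\psi^{m*}g)\leq0$, since $\psi^{m*}g$ is regular on $Z$. Hence
\[
v_i(g)=\lim\ord_{B_i}(\psi^{m*}g)/d_m
\]
is finite for all $g\in F^*$, and $v_i$ is a real valuation. For some $i,j$ we have $v_i(f_j)=-1$. We discard the trivial $v_i$.

There is a constant $c$ with $\ord_{B_i}(Dg)\geq\ord_{B_i}(g)-c$ for all $g$. As $\psi^*$ commutes with $D$, we get $v_i(Dg)\geq v_i(g)$. The minimal equation of $d(\psi^{m*}g)$ is the image under $\psi^{m*}$ of that of $dg$. Lemma \ref{lem:CD}, applied to $\ord_{B_i}$ and $\Omega_{F/\C}$, shows that the coefficients of the latter have $v_i\geq0$. So Lemma \ref{lem:key} applies to each $v_i$.

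Let $x$ run through a basis of $V$, with minimal equation $D^rx=\sum_{l<r}c_lD^lx$ over $F$. The extension $\varphi^{m*}K/\varphi^{m*}F$ is regular and $F/\varphi^{m*}F$ is algebraic, so they are linearly disjoint. Hence the minimal equation of $\varphi^{m*}x\in W$ has coefficients $\psi^{m*}c_l$. Lemma \ref{lem:CD} gives $v_i(c_l)\geq0$.

Let $N\subset F$ be the $\C$-span of the coordinates of all the $D^jx$ with respect to $x,\dots,D^{r-1}x$, for all these $x$. The coordinates are polynomials in the $c_l$ and their derivatives. By Lemma \ref{lem:key}, $N$ is contained in a finitely generated algebra $S_i$ on which $v_i\geq0$. By Proposition \ref{pro:fib}(3), $hN\subset\cO(Z)$ for some non zero $h\in\cO(Z)$.

\emph{Step 2: a movable class.} Choose a birational morphism $Z'\to\overline Z$ from a projective manifold such that the generators of all the $S_i$ define morphisms $Z'\to\mathbb P^1$, and the reduced preimage $B'$ of $B$ is a simple normal crossing divisor. The rational map $\psi_m:\overline Z\dashrightarrow Z'$ induced by $\psi^m$ is defined outside codimension $2$. Define $\alpha$ by
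\[
L\cdot\alpha=\lim\,(\psi_m^*L\cdot H^{q-1})/d_m
\]
for divisors $L$ on $Z'$. The limit is finite, because a very ample linear system on $Z'$ is given by polynomials in the $f_j$. The class $\alpha$ is movable.

Let $\Gamma$ be a component of $B'$. For a valuation $v$, let $v(\Gamma)$ be the value of a local equation of $\Gamma$ at the centre of $v$. Writing $\Gamma$ as a difference of very ample divisors gives $v(\Gamma)=\min_av(g_a)-\min_bv(g_b')$, for finitely many rational functions independent of $v$. Since $\psi(Z)\subset Z$, the divisor $\psi_m^*\Gamma$ is supported on $B$. Passing to the limit,
\[
\Gamma\cdot\alpha=\sum_ib_i\,v_i(\Gamma).
\]
This has two consequences.

First, a valuation with $v_i(f_j)<0$ has its centre in $B'$, so $B'\cdot\alpha>0$. Logarithmic forms pull back to logarithmic forms, so $K_{\overline Z}+B-\psi_m^*(K_{Z'}+B')$ is linearly equivalent to an effective divisor. Thus $(K_{Z'}+B')\cdot\alpha\leq0$, and
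\begin{equation}\label{eq:neg}
K_{Z'}\cdot\alpha<0.
\end{equation}

Second, if $\Gamma\cdot\alpha>0$, then $\Gamma$ contains the centre of some $v_i$. The generators of $S_i$ are regular at that centre, so the elements of $N$ have no pole along $\Gamma$. Let $\Gamma_0$ be the sum of the components of $B'$ of degree $0$ on $\alpha$. Then every finite subset of $hN$ lies in $H^0(Z',L)$ for some $L=(h)_\infty+j\Gamma_0$, and $\ell=L\cdot\alpha$ does not depend on the subset.

\emph{Step 3: a smaller field.} Let $\cG\subset T_{Z'}$ be the maximal destabilizing subsheaf. Its slope $\mu$ is positive by \eqref{eq:neg}. The bracket $\cG\otimes\cG\to T_{Z'}/\cG$ vanishes because $2\mu>\mu$, so $\cG$ is a foliation. Its field of rational first integrals $F'$ has smaller transcendence degree than $F$.

Let $g_1,\dots,g_s\in hN$ be linearly independent over $F'$, and view them as sections of $L$. We work on the open set where $\cG$ is a subbundle, whose complement has codimension at least $2$. Let $\mathcal K_j\subset\cO^s$ be the kernel of the map sending the basis vectors to the jets of order $j-1$ of the $g_i$ along the leaves, with $\mathcal K_0=\cO^s$. By the Wronskian criterion for independence over constants, $\mathcal K_j=0$ for large $j$.

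The quotient $\mathcal K_j/\mathcal K_{j+1}$ embeds in $L\otimes(\cG^*)^{\otimes j}$, which is semistable of slope $\ell-j\mu$. Let $r_j\leq q^j$ be the rank of this quotient. Adding ranks and degrees gives
\[
\sum_jr_j=s,\qquad0\leq\sum_jr_j(\ell-j\mu).
\]
So at least half of $s$ comes from indices $j\leq2\ell/\mu$, and $s\leq2\sum_{j\leq2\ell/\mu}q^j$.

Thus $F'N$ is finite dimensional over $F'$. So is $F'M$, because $M$ is contained in the finite sum of the spaces $N\cdot D^lx$, $l<r$. This contradicts Proposition \ref{pro:field}.
\end{proof}

\subsection{The action on the fibres}

\begin{thm}\label{thm:unip}
Assume that $\operatorname{Pic}(X)$ is torsion and $\chi(X)\neq0$. If $D$ is simple and $\varphi\in\End(D)$, then a positive power of $\varphi^*$ is locally unipotent. In particular, $\varphi$ is an automorphism contained in an algebraic subgroup of $\aut(X)$.
\end{thm}

\begin{proof}
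We freely replace $\varphi$ by its powers. By Proposition \ref{pro:base}, there is a finite dimensional $\psi^*$-stable subspace $V_1\subset\cO(Z)$ such that $Z$ is open in $\spec\C[V_1]$. Being injective, $\psi^*$ is bijective on $V_1$. So $\psi$ extends to an automorphism of $\spec\C[V_1]$ mapping $Z$ into $Z$, and hence onto $Z$ by noetherianity.

The closure of $\langle\psi^*\rangle$ in $\operatorname{GL}(V_1)$ therefore acts on $Z$ and commutes with $D$. The action is free, because fixed loci are $D$-invariant. As $\chi(Z)\neq0$, this group contains no non trivial torus. After taking a power, one of the following cases occurs.

(a) $\psi$ is the identity. We put $E=F$.

(b) $\psi^*=e^\Delta$ for a locally nilpotent derivation $\Delta\neq0$ of $\cO(Z)$ commuting with $D$. We let $E$ be the fraction field of $\ker\Delta$; it is $D$-stable. A local slice gives $E\cdot\cO(Z)=E[s]$ with $\psi^*s=s+1$ and $Ds\in E$.

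\emph{The $E$-linear map $\varphi^*$ is locally finite on $AE$.} In case (a) this follows from $V\subset W$.

In case (b), put $W_0=E\cdot(W\cap A)$. It is stable under $D$ and $\varphi^*$, and it is a finitely generated $E[s]$-module by Proposition \ref{pro:fib}(3). We use the Mellin transform: let a variable $z$ act on $W_0$ as $\varphi^*$. Then $zs=(s+1)z$, so $s$ acts on
\[
W_1=E(z)\otimes_{E[z]}W_0
\]
as a connection along $-z\partial_z$. Since $W_0$ has finite rank over $E[s]$, each $w\in W_0$ satisfies a non trivial relation $\sum p_i(s)z^iw=0$. Reordering gives a non trivial relation $\sum q_j(z)s^jw=0$. Applying this to generators of $W_0$ shows that $r=\dim_{E(z)}W_1$ is finite.

The derivation $D$ also acts on $W_1$, with $Dz=0$ and $[D,s]=Ds$. In a basis, the operators $s$ and $D$ take the forms $-z\partial_z+P$ and $D+Q$, where $P,Q$ are matrices over $E(z)$. The trace of the commutator gives
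\[
D(\operatorname{tr}P)+z\partial_z(\operatorname{tr}Q)=r\,Ds.
\]
Let $p\in E$ be the constant term of the Laurent expansion of $\operatorname{tr}P$ at $z=0$. Taking constant terms, we get $D(rs-p)=0$. So $rs-p\in\C$, which forces $r=0$. Thus $W_0\supset V$ is a torsion $E[z]$-module, and the claim follows.

\emph{The eigenvalues.} The eigenvalues of $\varphi^*$ on $\overline E\otimes_EAE$ generate a finitely generated subgroup $\Lambda\subset\overline E^{\,*}$. After taking a power, $\Lambda$ is torsion free. The generalized eigenspaces form a $\Lambda$-grading. They are $D$-stable, because $(\varphi^*-\lambda)^jf=0$ implies $(\varphi^*-\lambda)^{j+1}Df=0$. In case (b), $s$ has trivial degree.

In both cases, then, the grading extends to $\overline F\otimes_FAF$ and defines an action of a torus on its spectrum. By Proposition \ref{pro:fib}(2), this action has a fixed point. So the pieces of non trivial degree generate a proper $D$-stable ideal. The domain $\overline F\otimes_FAF$ is integral over $AF$, so each of its non zero ideals meets $A$. By simplicity our ideal is zero. Hence $\Lambda=\{1\}$, and $\varphi^*-\mathrm{Id}$ is locally nilpotent.
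\end{proof}

\section{Derivations invariant under the action of a unipotent group}\label{sec:inv}

\subsection{Simple derivations in a module of vector fields}

Coutinho and Pereira \cite{CoPe} use degeneration to show that very general foliations of a projective manifold have no proper invariant subvarieties of positive dimension. Here we must also avoid singular points and stay inside a given module.

\begin{pro}\label{pro:generic}
Let $\K$ be uncountable and $B\subset A$ a subalgebra. Let $\cV\subset\der(A)$ be a simple set which is a $B$-module and a Lie algebra, and which satisfies $\cV(B)\subset B$. Assume that:
\begin{enumerate}
\item for each $y\in X$, the pairing $\cV\times B\to\K$, $(\theta,f)\mapsto\theta(f)(y)$, has rank at least $2$;
\item there are $D_0\in\cV$ and $h\in B$ such that the functions $D_0^jh$, $j\geq1$, have no common zero.
\end{enumerate}
Then there is a finite dimensional subspace $\cL\subset\cV$ such that $D_0+u$ is simple for very general $u\in\cL$.
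\end{pro}

\begin{proof}
Let $n=\dim X$ and $g=D_0h$. By Remark \ref{rem:basic}(2), applied to $\der(A)/A\cV$, the set $\cV$ spans a subbundle $\mathcal H\subset T_X$. It is involutive, of rank $r+1\geq2$ say. Its formal leaves are Zariski dense because $\cV$ is simple.

Choose a finite dimensional space $\Theta$ of fields of the form $g\bigl(g\theta-\theta(h)D_0\bigr)$, $\theta\in\cV$, that spans $\mathcal H\cap\ker dh$ at every point of $X_g$. Choose a finite dimensional subspace $B_1\ni1$ of $B$ for which (1) still holds. Let $\cL$ be spanned by the fields $h^jf\theta$ with $j\leq2n$, $f\in B_1$ and $\theta\in\Theta$.

Let $P\subset A$ be a finite dimensional subspace. Let $\mathcal Z_P\subset X_g\times\cL$ be the set of pairs $(y,u)$ such that some non zero element of $P$ vanishes on the formal trajectory of $D_0+u$ through $y$. It is closed. We claim that its fibre over each $y\in X_g$ has codimension greater than $n$ in $\cL$.

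Put $t=h-h(y)$. Complete it to formal coordinates $t,x_1,\dots,x_r$ on the leaf through $y$, centred at $y$, with $x_1\in B_1$. Choose $\theta_i\in\Theta$ with $\theta_i(x_j)(y)=g(y)\delta_{ij}$. Let $\Lambda$ be as in Lemma \ref{lem:sham} with $e=2n$. For $u_0\in\cL$, consider the affine map
\[
\Lambda\to\cL,\qquad(a,b)\mapsto u_0+\sum_i\bigl(a_i(t)x_1+b_i(t)\bigr)\theta_i.
\]
The components of the preimage of a subvariety of codimension $c$ have codimension at most $c$. As $u_0$ is arbitrary, it suffices to show that each component $T$ of the preimage of our fibre has codimension greater than $n$.

Parametrized by $t$, the trajectory through $y$ is the solution with $x(0)=0$ of
\[
\frac{dx_j}{dt}=\alpha_j(t,x)+\sum_i\beta_{ij}(t,x)\bigl(a_i(t)x_1+b_i(t)\bigr),
\]
where $\alpha_j,\beta_{ij}$ are fixed power series and $\beta_{ij}(0)=\delta_{ij}$. For $\epsilon\neq0$, the series $\xi(t)=\epsilon^{-1}x(\epsilon^2t)$ satisfies
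\begin{equation}\label{eq:zoom}
\frac{d\xi_j}{dt}=\epsilon\,\alpha_j(\epsilon^2t,\epsilon\xi)+\sum_i\beta_{ij}(\epsilon^2t,\epsilon\xi)\bigl(\tilde a_i(t)\xi_1+\tilde b_i(t)\bigr),
\end{equation}
where $(\tilde a,\tilde b)=\epsilon\cdot(a,b):=\bigl(\epsilon^2a(\epsilon^2t),\epsilon b(\epsilon^2t)\bigr)$. This action of $\G_m$ on $\Lambda$ has positive weights.

The space $P$ embeds in $\K[[t,x]]$. Give $t$ weight $2$ and each $x_j$ weight $1$. Choose a basis $(p_l)$ of $P$ whose initial forms, of weights $o_l$, are linearly independent. Let $\xi(t)$ be the solution of \eqref{eq:zoom} with $\xi(0)=0$. The coefficients of the series $\epsilon^{-o_l}p_l(\epsilon^2t,\epsilon\xi(t))$ are polynomials in $(\epsilon,\tilde a,\tilde b)$. So the set $\mathcal T\subset\A^1\times\Lambda$ where these series are linearly dependent is closed.

The set $\mathcal T$ contains the closure of $\{(\epsilon,\epsilon\cdot\lambda):\epsilon\neq0,\ \lambda\in T\}$. This closure is irreducible of dimension $\dim T+1$, and it contains the origin. Hence the fibre $\mathcal T_0$ over $\epsilon=0$ has dimension at least $\dim T$. At $\epsilon=0$, \eqref{eq:zoom} is the system of $\delta_{\tilde a,\tilde b}$, and a linear dependence is a non zero polynomial vanishing on one of its trajectories. By Lemma \ref{lem:sham}, $\mathcal T_0$ has codimension at least $2n-r+1>n$. This proves the claim.

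It follows that $\dim\mathcal Z_P<\dim\cL$. Exhaust $A$ by countably many spaces $P$. For very general $u$, all trajectories of $D_0+u$ through points of $X_g$ are then Zariski dense. So a non zero radical ideal stable under $D_0+u$ contains $g$. Since $u$ is a multiple of $g$, the ideal is also $D_0$-stable, and by (2) it equals $A$.
\end{proof}

\subsection{Endomorphisms commuting with a simple set}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
First let $\cS=\{D\}$. By Theorem \ref{thm:unip}, $\End(D)$ equals $G=\aut(D)$. This ind-group acts freely on $X$. The argument of \cite[Theorem 3.2]{MPR}, based on \cite[1.8.3 and 7.1.2]{FK}, uses only this freeness and shows that $G^0$ is an affine algebraic group. It contains no non trivial torus since $\chi(X)\neq0$, so it is unipotent.

By Theorem \ref{thm:unip}, each $\varphi\in G$ has a Jordan decomposition $\varphi_s\varphi_u$ with $\varphi_u\in G^0$ and $\varphi_s\in G$ of finite order. Thus $G/G^0$ is a torsion group. If $\varphi\notin G^0$, then $\varphi_s$ has no fixed point, so $\varphi$ has Lefschetz number $0\neq\chi(X)$. Hence $G/G^0$ acts faithfully on the lattice $H^*(X,\mathbb Z)/\text{torsion}$, and is therefore finite. The average of the Lefschetz numbers over $G/G^0$ is an integer, and it equals $\chi(X)/|G/G^0|$.

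Now let $\cS$ be arbitrary. Apply Proposition \ref{pro:generic} to $X\times\A^2$ and $B=\cO(\A^2)=\C[h,x]$. Take $D_0=\partial_h$, and let $\cV$ be the $B$-module generated by $\partial_h$, $\partial_x$ and the Lie algebra generated by $\cS$. We obtain a simple derivation $D\in\cV$. The map $\varphi\mapsto\varphi\times\mathrm{Id}$ embeds $\End(\cS)$ in $\End(D)$.

Since $X\times\A^2$ has the same Picard group and Euler characteristic as $X$, the first case applies. So $\End(\cS)=\aut(\cS)$ is a closed subgroup of the algebraic group $\aut(D)$. Its intersection with $\aut(D)^0$ is unipotent, hence connected, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}]
Replace $\cS$ by a basis of its span. It is then defined over a countable algebraically closed field $k_0$, which we embed in $\C$. By Theorem \ref{thm:gen}, the complex endomorphisms commuting with $\cS$ are unipotent automorphisms of bounded degree. Each $\varphi\in\End(\cS)$ is defined over a finitely generated extension of $k_0$, and this extension embeds in $\C$ over $k_0$. So the same conclusion holds over $\K$, and $U=\End(\cS)$ is a unipotent algebraic group.

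For local triviality we iterate the plinth ideal argument of \cite[3.11]{MPR}. Take a central series $1=U_0\subset\dots\subset U_d=U$ with quotients $\G_a$, and put $A_i=A^{U_i}$. Since $U_i$ is unipotent and acts freely, $A_i$ has transcendence degree $n-i$. Thus $U_i/U_{i-1}$ acts on $A_{i-1}$ through a non zero locally nilpotent derivation $\Delta_i$, which commutes with $U$ and with $\cS$.

The non zero $U$-module $\Delta_i(A_{i-1})$ has a non zero space of invariants $P_i$, and $P_i$ is $\cS$-stable. By simplicity, the products $f=f_1\cdots f_d$ with $f_i\in P_i$ generate the unit ideal. Write $f_i=\Delta_i(g_i)$ and $s_i=g_i/f_i$. On $\A^n_f$, the function $s_i$ is $U_{i-1}$-invariant and is translated by $U_i/U_{i-1}$. By the slice theorem $A_f=A_f^U[s_1,\dots,s_d]$, and the action gives an isomorphism $U\times\{s_1=\dots=s_d=0\}\to\A^n_f$.
\end{proof}

\subsection{Realization of locally trivial actions}

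Let $U\subset\aut(\A^n)$ satisfy condition (3) of Theorem \ref{thm:class}. Put $B=A^U$, $\cV=\der(A)^U$ and $q=n-\dim U\geq2$. The trivializing affine open sets are principal, of the form $\A^n_f$ with $f\in B$. So the quotient $Y=\A^n/U$ is a smooth open subset of $\overline Y=\spec B_0$, for some finitely generated $B_0\subset B$. Invariant vector fields span the tangent bundle of each $\A^n_f$. Multiplying them by powers of $f$, we see that $\cV$ spans $T_{\A^n}$ everywhere.

\begin{lem}\label{lem:nozero}
Some $D_0\in\cV$ induces a nowhere vanishing vector field on $Y$.
\end{lem}

\begin{proof}
Let $q=2$. By the Lefschetz principle we may take $\K=\C$. Then $Y$ is a smooth contractible surface, hence affine \cite{Fu}. So $\A^n\cong U\times Y$ equivariantly, and $Y\cong\A^2$ by the cancellation theorem of Fujita, Miyanishi and Sugie \cite{MS}. A coordinate field on $\A^2$ will do.

Let $q\geq3$, and let $N$ be the image of $\cV$ in $H^0(Y,T_Y)$. It is a $B_0$-module spanning $T_Y$. By Bertini's theorem, some $s\in N$ has finitely many zeros, all non degenerate. We remove one zero $z$ by pushing it to infinity along an affine line.

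Take a general polynomial curve $\A^1\to\A^n$ of degree at most $3$ sending $0$ to a given point over $z$, and project it to $Y$. Each of the following conditions has codimension $q$: identifying two given parameters; having zero derivative at a given parameter; passing through another zero of $s$ at a given parameter. As $q>2$, the projected curve is an injective immersion avoiding the other zeros. A non constant map from $\A^1$ to an affine variety is finite. So its image $C\cong\A^1$ is closed in $\overline Y$. Extend the coordinate of $C$ to $t\in B_0$.

We have $s|_C=t\sigma$ with $\sigma$ nowhere zero. Choose $s_1\in N$ with $s_1|_C=\sigma$. The field $s-ts_1$ vanishes on $C$, and its derivative gives a map
\[
\nu:T_Y|_C/T_C\longrightarrow T_Y|_C/\langle\sigma\rangle
\]
of trivial bundles on $C$. It is invertible at $t=0$ because $z$ is non degenerate. By adding to $s_1$ an element of $I_CN$, where $I_C\subset B_0$ is the ideal of $C$, we can change $\nu$ by an arbitrary multiple of $t$. So we may assume that $\nu$ is invertible everywhere.

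Then $C$ is a connected component of the locus $\{s\wedge s_1=0\}=C\sqcup C'$. The closure of $C'$ in $\overline Y$ is disjoint from $C$. Choose $f\in I_{C'}^2$ with $f|_C=1-t$. The field $s+fs_1$ has no zero outside $C\cup C'$. It equals $\sigma$ on $C$, and it agrees with $s$ to first order along $C'$. So it has one zero fewer than $s$, and its zeros are non degenerate. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Theorems \ref{thm:pol} and \ref{thm:MPR}, conditions (1) and (2) are equivalent and imply (3). Assume (3), and take $D_0$ as in Lemma \ref{lem:nozero}.

Let $h$ be general in a finite dimensional subspace of $B$ that generates the jets of order $q+1$ at every point of $Y$. At each point, $D_0h=\dots=D_0^{q+1}h=0$ are $q+1$ independent linear conditions on $h$. Since $\dim Y=q$, these functions have no common zero. So the hypotheses of Proposition \ref{pro:generic} hold.

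We now modify $D_0$ in order to control the isotropy. The divergence $w=\operatorname{div}D_0$ lies in $B$. Fix $y\in Y$ where $g=D_0h$ does not vanish. Fix $\theta\in g\cV$ that kills $h$ and has non zero image in $T_yY$. Replacing $D_0$ by $D_0+f\theta$, $f\in B$, changes neither $g$ nor the smallest stable ideal containing $g$. So the hypotheses are preserved.

Suppose that $f$ vanishes to order at least $j+2$ at $y$. Then $w$ changes by $\theta(f)+f\operatorname{div}\theta$. The covectors $d(D_0^iw)(y)$ with $i<j$ do not change, and $d(D_0^jw)(y)$ changes by $d(D_0^j\theta f)(y)$. The latter can be any covector. Indeed, the non zero constant coefficient operator $D_0(y)^j\theta(y)$ maps forms of degree $j+2$ onto linear forms. Proceeding for $j=0,\dots,q-1$, we make the differentials of $w,D_0w,\dots,D_0^{q-1}w$ independent at $y$.

This independence is an open condition. So Proposition \ref{pro:generic} gives a simple $D\in\cV$ for which the $q$ functions $D^j(\operatorname{div}D)$, $0\leq j<q$, are algebraically independent. Automorphisms of $\A^n$ have constant Jacobian, so $\aut(D)$ fixes these functions. By Theorem \ref{thm:pol}, $\aut(D)$ is a connected algebraic group acting freely, and hence has dimension at most $n-q$. It contains $U$, so it equals $U$.
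\end{proof}

\subsection{Consequences and examples}

\begin{cor}
Let $\K=\C$ and $n\geq2$. Yan's conjecture holds in dimension $n$ if and only if every locally trivial action on $\A^n$ of a unipotent group of dimension at most $n-2$ is conjugate to an action by translations. Moreover:
\begin{enumerate}
\item it holds for $n=3$;
\item if it holds for $n=4$, then $Y\times\A^1\cong\A^4$ implies $Y\cong\A^3$;
\item for each $n\geq5$ there is a simple derivation whose isotropy group is $\G_a$, acting without a slice.
\end{enumerate}
\end{cor}

\begin{proof}
The equivalence is Theorem \ref{thm:class}. Free $\G_a$-actions on $\A^3$ are translations by Kaliman's theorem \cite{Ka}, which gives (1). For (2), let $\G_a$ act on the second factor of $Y\times\A^1$. For (3), take Winkelmann's locally trivial $\G_a$-action on $\A^5$ with non affine quotient \cite{Wi}, times the trivial action on $\A^{n-5}$.
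\end{proof}

\begin{exa}
The hypothesis $\chi(X)\neq0$ in Theorem \ref{thm:gen} is needed both for invertibility and for algebraicity, even when $A$ is factorial.

(1) On $\G_m^2$, the derivation $x\partial_x+xy\partial_y$ commutes with the non injective map $(x,y)\mapsto(2x,y^2)$. It is simple, because its trajectories $(ae^\tau,be^{ae^\tau})$, $ab\neq0$, are Zariski dense.

(2) On $\A^1\times\G_m^2$, the derivation $\partial_t+x\partial_x+ty\partial_y$ commutes with the automorphism $(t,x,y)\mapsto(t+1,x,xy)$, whose iterates have unbounded degree. It is simple, because its trajectories $(t,ae^t,be^{t^2/2})$, $ab\neq0$, are Zariski dense.
\end{exa}

We leave the following points open.

\begin{quest}
Does (3) imply (1) in Theorem \ref{thm:class} when $\K=\overline{\mathbb Q}$? Can the hypothesis on the Picard group be removed from Theorem \ref{thm:gen}? Is $\aut(D)$ algebraic for every derivation of $\pol$ without non constant Darboux polynomials?
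\end{quest}

\begin{thebibliography}{MMSS}

\bibitem[BL]{BL} L. N. Bertoncello and D. Levcovitz, \emph{On the isotropy group of a simple derivation}, arXiv:1608.04027.

\bibitem[CP]{CP} F. Campana and M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[CoPe]{CoPe} S. C. Coutinho and J. V. Pereira, \emph{On the density of algebraic foliations without algebraic invariant sets}, J. Reine Angew. Math. 594 (2006).

\bibitem[Fu]{Fu} T. Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo 29 (1982).

\bibitem[FK]{FK} J.-P. Furter and H. Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175.

\bibitem[Ga]{Ga} S. Gao, \emph{Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016); arXiv:1408.4308.

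\bibitem[GS]{GS} D. Yu. Grigoriev and M. F. Singer, \emph{Solving ordinary differential equations in terms of series with real exponents}, Trans. Amer. Math. Soc. 327 (1991).

\bibitem[Ka]{Ka} S. Kaliman, \emph{Free $\C_+$-actions on $\C^3$ are translations}, Invent. Math. 156 (2004).

\bibitem[Ke]{Ke} K. S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[MePa]{MePa} L. G. Mendes and I. Pan, \emph{On plane polynomial automorphisms commuting with simple derivations}, arXiv:1604.04933.

\bibitem[MMSS]{MMSS} S. C. Mishra, D. Mondal, P. Shukla and S. Singh, \emph{Some results on the isotropy groups of non-invertible simple derivations}, arXiv:2611.29528.

\bibitem[MS]{MS} M. Miyanishi and T. Sugie, \emph{Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980).

\bibitem[MPR]{MPR} P.-L. Montagard, I. Pan and A. Rittatore, \emph{On polynomial automorphisms commuting with a simple derivation}, arXiv:2412.09519.

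\bibitem[vdPS]{vdPS} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[Se]{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967).

\bibitem[Wi]{Wi} J. Winkelmann, \emph{On free holomorphic $\C$-actions on $\C^n$ and homogeneous Stein manifolds}, Math. Ann. 286 (1990).

\bibitem[Ya]{Ya} D. Yan, \emph{On simple derivations and the group of polynomial automorphisms commuting with certain derivations}, arXiv preprint.

\end{thebibliography}

\end{document}
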